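\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}

\begin{document}

\title[Multifractal formalism without inducing]
{Multifractal formalism for Collet-Eckmann quadratic maps without inducing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Chung and Takahasi on quadratic maps: the Birkhoff spectrum of a continuous function is given by a formula in entropies and Lyapunov exponents of invariant measures, and is continuous. We cut the core interval into as many subintervals as possible, subject to the condition that the $n$-th iterate maps each of them onto the core. The iterate is allowed to fold these subintervals. The resulting partitions yield both the upper and the lower estimate of Hausdorff dimension, with no towers, binding argument, Koebe Principle or Pesin theory. They also yield the large deviation principle for the Lebesgue measure.
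\end{abstract}

\maketitle

\section{Introduction}

Consider the quadratic map $f=f_a\colon x\mapsto 1-ax^2$ on $X=[-1,1]$, where $1<a\leq2$. For a continuous function $\varphi\colon X\to\mathbb R$ write $S_n\varphi=\sum_{i=0}^{n-1}\varphi\circ f^i$, and put
$$K_\varphi(\alpha)=\left\{x\in X\colon\lim_{n\to\infty}\frac1nS_n\varphi(x)=\alpha\right\},\qquad B_\varphi(\alpha)=\dim_HK_\varphi(\alpha).$$
The function $B_\varphi$ is the \emph{Birkhoff spectrum} of $\varphi$. Chung \& Takahasi \cite{CT} determined it under the following conditions, which hold on a parameter set of positive Lebesgue measure:
\begin{itemize}
\item[(A1)] $a$ is close enough to $2$;
\item[(A2)] $|Df^n(f0)|\geq 2^{9n/10}$ for all $n\geq0$;
\item[(A3)] $|f^n0|\geq e^{-\sqrt n/100}$ for all $n\geq1$;
\item[(A4)] the restriction of $f$ to $Y=[f^20,f0]$ is topologically mixing.
\end{itemize}
The purpose of this paper is to give a short proof of their theorem. Conditions (A1) and (A3) will not be needed.

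Let $\mathcal M$ be the space of Borel probability measures on $X$ with the weak topology, and $\mathcal M_f$ the set of its $f$-invariant elements. Write $\nu(\varphi)=\int\varphi\,d\nu$, and let $c_\varphi$ and $d_\varphi$ be the minimum and the maximum of $\nu(\varphi)$ over $\mathcal M_f$. The entropy of $\nu\in\mathcal M_f$ is denoted by $h(\nu)$, and its Lyapunov exponent by $\lambda(\nu)=\int\log|Df|\,d\nu$. We have $0\leq h(\nu)\leq\log2$ and $\lambda(\nu)\leq\log4$.

Besides textbook facts on entropy \cite{Wal} and Hausdorff dimension \cite{Fal}, we quote one result, due to Nowicki \& Sands \cite{NS} (see also \cite[Sect.1.2]{RL}): if $f$ satisfies the Collet-Eckmann condition $\varliminf_n\frac1n\log|Df^n(f0)|>0$, in particular if (A2) holds, then
\begin{equation}\label{inf}
\lambda_{\inf}=\inf\{\lambda(\nu)\colon\nu\in\mathcal M_f\}>0.
\end{equation}
This fact is a preliminary in \cite{CT} as well. We make no other use of (A2).

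\begin{theorema}
Assume {\rm(A2)} and {\rm(A4)}, and let $\varphi\colon X\to\mathbb R$ be continuous. Then
$$B_\varphi(\alpha)=\lim_{\varepsilon\to0}\sup\left\{\frac{h(\nu)}{\lambda(\nu)}\colon\nu\in\mathcal M_f,\ |\nu(\varphi)-\alpha|<\varepsilon\right\}$$
for every $\alpha\in[c_\varphi,d_\varphi]$, and $B_\varphi$ is continuous on $[c_\varphi,d_\varphi]$.
\end{theorema}

The formula was first obtained by Chung \cite{Chu} for a class of maps which includes Misiurewicz maps. In \cite{CT} the upper estimate comes from a family of towers, built with a binding argument, and the lower estimate from Katok's approximation of hyperbolic measures by horseshoes \cite{Kat}. In their work on large deviations, Chung, Rivera-Letelier \& Takahasi \cite{CRT} replaced the towers by a Uniform Scale Lemma, which selects pull-backs avoiding the critical points. Arima \cite{Ari} has recently proved the formula for a wide class of topologically exact interval maps with non-flat critical points, which contains the maps in Theorem A. That proof uses coverings modelled on \cite{CRT} and a refinement of Katok's theorem. For piecewise monotone maps with $\log|Df|$ bounded, see Jordan \& Rams \cite{JR}. Thus our contribution is the proof, and not the statement.

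The main effort in \cite{Ari,CRT,CT} goes into finding horseshoes with \emph{diffeomorphic} branches. Our starting point is that this is unnecessary. For the upper estimate of $B_\varphi(\alpha)$ one must produce measures with large entropy and small exponent. For the lower estimate one must produce many long intervals. Both tasks call only for an \emph{upper} bound on $|Df^n|$, and such a bound is not harmed by a critical point inside a branch. We therefore partition $Y$ into intervals $W$ with $f^nW=Y$, allowing folds, and take the number of intervals as large as possible. Maximality keeps $f^iW$ short until $i$ is close to $n$, and all the estimates we need follow from this.

The same partitions give the second theorem of \cite{CT}. Put $F(\nu)=h(\nu)-\lambda(\nu)$ for $\nu\in\mathcal M_f$ and $F(\nu)=-\infty$ for $\nu\in\mathcal M\setminus\mathcal M_f$. Put $I(\nu)=-\inf_{\mathcal G}\sup_{\mathcal G}F$, where $\mathcal G$ runs over the neighborhoods of $\nu$ in $\mathcal M$. Let $\delta_x^n=\frac1n\sum_{i=0}^{n-1}\delta_{f^ix}$ be the empirical measure, and write $|E|$ for the Lebesgue measure of a set $E$.

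\begin{theoremb}
Assume {\rm(A4)}. If $\mathcal G\subset\mathcal M$ is open and $\mathcal K\subset\mathcal M$ is closed, then
\begin{align*}
\varliminf_{n\to\infty}\frac1n\log|\{x\in X\colon\delta_x^n\in\mathcal G\}|&\geq-\inf_{\mathcal G}I,\\
\varlimsup_{n\to\infty}\frac1n\log|\{x\in X\colon\delta_x^n\in\mathcal K\}|&\leq-\inf_{\mathcal K}I.
\end{align*}
\end{theoremb}

This was proved under (A1)-(A4) in \cite{CT}, and for topologically exact maps with H\"older derivative and non-flat critical points in \cite{CRT}.

Several ideas below are borrowed, although we prove what we use. The passage from a covering to a horseshoe and then to a measure follows \cite{CT}, as does the argument for continuity. Proposition \ref{part}(b) is a one-sided form of the sub-exponential distortion bounds in \cite[Sect.3]{CRT}. Horseshoes with non-injective branches are classical in the entropy theory of interval maps \cite{MS,Rue}, and uniform covering times as in Lemma \ref{exact} underlie Blokh's specification theorem (see \cite{Rue}). Proposition \ref{count} is a relative of counting estimates for systems with specification \cite{EKW,PS}, and Cantor sets made of concatenated blocks are a standard tool in multifractal analysis (see e.g. \cite{FLW}). What appears to be new is the maximal partition, and its use to dispense with diffeomorphic branches in both estimates.

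The partitions are constructed in Sect.2. The upper estimate of $B_\varphi(\alpha)$ occupies Sect.3. The lower estimate and the continuity, which complete the proof of Theorem A, occupy Sect.4. Theorem B is deduced in Sect.5.

\section{Construction of a family of partitions}

From now on (A4) is assumed. We have $Y=[1-a,1]$, $fX=fY=Y$, $1<|Y|\leq2$ and $|Df|\leq4$. In particular, invariant measures are carried by $Y$. An \emph{interval} means a compact subinterval of $Y$ of positive length. A family of intervals is \emph{non-overlapping} if their interiors are pairwise disjoint. We metrize the compact space $\mathcal M$ by
$$d(\nu,\xi)=\sup\{|\nu(\psi)-\xi(\psi)|\colon\psi\text{ is $1$-Lipschitz on }X\}.$$
This metric is bounded by $2$ and is convex in the pair $(\nu,\xi)$. It satisfies $d(\delta_x^n,\delta_y^n)\leq\frac1n\sum_{i=0}^{n-1}|f^ix-f^iy|$.

\subsection{Full intervals}

Call an interval $J$ \emph{$n$-full} if $f^nJ=Y$. We do not ask $f^n|J$ to be injective. An $n$-full interval is $n'$-full for all $n'\geq n$, and by the Mean Value Theorem it satisfies
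\begin{equation}\label{mvt}
|J|\max_J|Df^n|\geq1.
\end{equation}

\begin{lemma}\label{exact}
For each $\eta>0$ there is $M\geq1$ such that all intervals of length at least $\eta$ are $M$-full. Moreover, $0$ is not periodic.
\end{lemma}

\begin{proof}
Let $J$ be an interval. By (A4), for all large $n$ the image $f^nJ$ has points on both sides of $0$, and so contains $0$. Hence for all large $n$ it contains $f0$ and $f^20$, and so equals $Y$. Now divide $Y$ into finitely many intervals of length at most $\eta/2$, and take $M$ for which all of them are $M$-full. Any interval of length at least $\eta$ contains one of them.

If $f^p0=0$, then $Df^p(0)=0$. A short interval around $0$ is then mapped into itself by $f^p$ and is never full, a contradiction.
\end{proof}

Full intervals can be concatenated. Let $J$ be $n$-full and let $W$ be $m$-full. Among the pairs of points of $J$ which $f^n$ sends to the two endpoints of $W$, fix a closest pair, and let $J*W\subset J$ be the interval between them. The Intermediate Value Theorem gives $f^n(J*W)=W$, so $J*W$ is $(n+m)$-full.

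Longer products are read from the left. If $W_j$ is $n_j$-full for $1\leq j\leq k$, then $W_1*\cdots*W_k$ is $(n_1+\cdots+n_k)$-full, and
\begin{equation}\label{concat}
f^{n_1+\cdots+n_{j-1}}(W_1*\cdots*W_k)\subset W_j\qquad(1\leq j\leq k).
\end{equation}
Suppose each $W_j$ ranges over a non-overlapping family of $n_j$-full intervals. Since no iterate of $f$ is constant on an interval, \eqref{concat} shows that distinct words $(W_1,\ldots,W_k)$ give intervals with disjoint interiors.

\subsection{Maximal partitions}

Consider the non-overlapping families of $n$-full intervals whose union is $Y$. One such family is $\{Y\}$, and by \eqref{mvt} each has at most $2\cdot4^n$ elements. For every $n\geq1$, \emph{let $\mathcal P_n$ be such a family with the largest number of elements}.

\begin{prop}\label{part}
There is a sequence $\varepsilon_n\to0$ such that for all $n\geq1$ and $W\in\mathcal P_n$:
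\begin{itemize}
\item[(a)] $d(\delta_x^n,\delta_y^n)\leq\varepsilon_n$ for all $x,y\in W$;
\item[(b)] $|W|\max_W|Df^n|\leq e^{\varepsilon_nn}$;
\item[(c)] $\#\{0\leq i<n\colon0\in f^iW\}\leq\varepsilon_nn$.
\end{itemize}
\end{prop}

\begin{proof}
Fix an integer $N\geq1$. As $0$ is not periodic, there is $\rho\in(0,1/2)$ such that $U=[-2\rho,2\rho]$ is disjoint from $fU,\ldots,f^NU$. Take $M$ from Lemma \ref{exact} with $\eta=\rho/(2N)$. We claim that every $W\in\mathcal P_n$ satisfies
\begin{equation}\label{short}
|f^iW|\leq\rho/N\qquad(0\leq i\leq n-M).
\end{equation}
Suppose this fails for some $i$. Take two points of $W$ which $f^i$ sends to the endpoints of $f^iW$, and between them a point which is sent to the midpoint. Cutting $W$ at this point gives two intervals whose $f^i$-images have length at least $\eta$. Both are $(i+M)$-full, and hence $n$-full. This contradicts the maximality of $\mathcal P_n$.

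Call $i\in\{0,\ldots,n-1\}$ \emph{bad} if $i>n-M$ or $f^iW\subset U$, and \emph{good} otherwise. By the choice of $U$, there are at most $b=n/N+M$ bad times. If $i$ is good, then by \eqref{short} the interval $f^iW$ has length at most $\rho/N$ and lies at distance at least $\rho$ from $0$. Therefore
\begin{equation}\label{ac}
\#\{0\leq i<n\colon0\in f^iW\}\leq b\quad\text{and}\quad\sum_{i=0}^{n-1}|f^iW|\leq\frac nN+2b.
\end{equation}

For an interval $J$ put
$$\kappa(J)=\frac{|J|\max_J|Df|}{|fJ|}.$$
Then $\kappa(J)\leq4$, even if $0\in J$. Indeed, let $v=\max_{x\in J}|x|$. We have $\max_J|Df|=2av$ and $|J|/2\leq v$, and $|x|$ takes on $J$ all values in $[v-|J|/2,v]$. Hence
$$|fJ|\geq a\left(v^2-(v-|J|/2)^2\right)\geq av|J|/2.$$
If $J=f^iW$ with $i$ good, we have the better bound $\kappa(J)\leq\max_J|Df|/\min_J|Df|\leq1+1/N$. By the Chain Rule,
\begin{equation}\label{b}
|W|\max_W|Df^n|\leq|W|\prod_{i=0}^{n-1}\max_{f^iW}|Df|=|f^nW|\prod_{i=0}^{n-1}\kappa(f^iW)\leq2\cdot4^be^{n/N}.
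\end{equation}

Let $\varepsilon_n$ be the least number for which (a)-(c) hold for all $W\in\mathcal P_n$. By \eqref{ac} and \eqref{b}, $\varlimsup_n\varepsilon_n\leq3/N$. Since $N$ is arbitrary, $\varepsilon_n\to0$.
\end{proof}

\section{Upper estimate of the spectrum}

For $\mathcal C\subset\mathcal M$ put
$$\mathcal P_n(\mathcal C)=\{W\in\mathcal P_n\colon\delta_x^n\in\mathcal C\text{ for all }x\in W\}.$$
The upper estimates in both theorems come from the next proposition.

\begin{prop}\label{upper}
Let $\mathcal C\subset\mathcal M$ be closed and convex, and let $t>0$ and $n\geq1$. If $\mathcal P_n(\mathcal C)\neq\emptyset$, then there is $\nu\in\mathcal C\cap\mathcal M_f$ such that
$$\sum_{W\in\mathcal P_n(\mathcal C)}|W|^t\leq2\exp\left[n\left(h(\nu)-t\lambda(\nu)+t\varepsilon_n\right)\right].$$
\end{prop}

Let us first see how this bounds $B_\varphi(\alpha)$ under (A2). Denote by $V(\alpha)$ the right-hand side of the formula in Theorem A. By \eqref{inf} it is a finite non-negative number for every $\alpha\in[c_\varphi,d_\varphi]$. Let $t>s>V(\alpha)$. Choose $\varepsilon>0$ so small that $h(\nu)\leq s\lambda(\nu)$ for all invariant measures $\nu$ in
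$$\mathcal C=\{\nu\in\mathcal M\colon|\nu(\varphi)-\alpha|\leq\varepsilon\}.$$
Proposition \ref{upper} and \eqref{inf} give
\begin{equation}\label{series}
\sum_{n\geq1}\sum_{W\in\mathcal P_n(\mathcal C)}|W|^t\leq2\sum_{n\geq1}\exp\left[n\left(-(t-s)\lambda_{\inf}+t\varepsilon_n\right)\right]<\infty.
\end{equation}
The function $\nu\mapsto\nu(\varphi)$ is uniformly continuous on $\mathcal M$. So by Proposition \ref{part}(a), each point of $K_\varphi(\alpha)\cap Y$ lies in an element of $\mathcal P_n(\mathcal C)$ for all large $n$. Thus $\bigcup_{n\geq k}\mathcal P_n(\mathcal C)$ covers $K_\varphi(\alpha)\cap Y$ for every $k$, and by \eqref{series} this set has zero $t$-dimensional Hausdorff measure. Since $f$ is even, $K_\varphi(\alpha)$ is symmetric about $0$. As $Y\supset[0,1]$, we get $B_\varphi(\alpha)\leq t$. Hence $B_\varphi(\alpha)\leq V(\alpha)$.

We prove Proposition \ref{upper} in two steps.

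\subsection{A horseshoe with folds}

Number the elements of $\mathcal P_n(\mathcal C)$ from left to right. Either the odd-numbered or the even-numbered ones form a family $\mathcal A$ with
$$Z:=\sum_{W\in\mathcal A}|W|^t\geq\frac12\sum_{W\in\mathcal P_n(\mathcal C)}|W|^t.$$
The elements of $\mathcal A$ are pairwise disjoint. Put $g=f^n$ and
$$H=\bigcap_{j\geq0}g^{-j}\Bigl(\bigcup_{W\in\mathcal A}W\Bigr).$$
Then $H$ is compact and $gH\subset H$. Let $\pi\colon H\to\mathcal A^{\mathbb N}$ send $x$ to its itinerary $(W_j)_{j\geq0}$, defined by $g^jx\in W_j$. This map is continuous and intertwines $g$ with the shift. By \eqref{concat}, it has the Borel right inverse
$$\iota\colon(W_j)_{j\geq0}\mapsto\lim_{k\to\infty}\min(W_0*\cdots*W_k).$$

\subsection{A measure on the horseshoe}

Let $\beta$ be the Bernoulli measure on $\mathcal A^{\mathbb N}$ with weights $p_W=|W|^t/Z$. Let $\xi$ be an accumulation point of the measures $\frac1k\sum_{j=0}^{k-1}g^j_*\iota_*\beta$ on $H$. Then $\xi$ is $g$-invariant and $\pi_*\xi=\beta$. Entropy does not increase on passing to a factor, so
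$$h_g(\xi)\geq-\sum_{W\in\mathcal A}p_W\log p_W.$$
Since $\xi(W)=p_W$, Proposition \ref{part}(b) gives
$$\int\log|Dg|\,d\xi\leq\varepsilon_nn-\sum_{W\in\mathcal A}p_W\log|W|.$$
The measure
$$\nu=\frac1n\sum_{i=0}^{n-1}f^i_*\xi=\int_H\delta_x^n\,d\xi(x)$$
is $f$-invariant, and it belongs to $\mathcal C$ because $\mathcal C$ is closed and convex. Using the standard identities $nh(\nu)=h_g(\xi)$ and $n\lambda(\nu)=\int\log|Dg|\,d\xi$, we obtain
$$n\left(h(\nu)-t\lambda(\nu)+t\varepsilon_n\right)\geq\sum_{W\in\mathcal A}p_W\log\frac{|W|^t}{p_W}=\log Z.$$
This proves Proposition \ref{upper}. \qed

\section{Lower estimate and continuity of the spectrum}

We now go in the opposite direction, from an invariant measure to a family of full intervals. The measure need not be ergodic.

\subsection{Lower estimate}

The lower estimates in both theorems come from the next proposition.

\begin{prop}\label{count}
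Let $\nu\in\mathcal M_f$, let $\mathcal G$ be a neighborhood of $\nu$ in $\mathcal M$, and let $h'<h(\nu)$ and $\lambda'>\lambda(\nu)$ be real numbers. For every large $n$ there is a non-overlapping family $\mathcal W_n$ of at least $e^{h'n}$ intervals, all $n$-full, such that every point $x$ of these intervals satisfies
$$\delta_x^n\in\mathcal G\quad\text{and}\quad|Df^n(x)|\leq e^{\lambda'n}.$$
\end{prop}

Granting this, we show that $B_\varphi(\alpha)\geq V(\alpha)$ under (A2). By \eqref{inf} and the definition of $V$, there are $\nu_j\in\mathcal M_f$ $(j\geq1)$ such that
\begin{equation}\label{seq}
\nu_j(\varphi)\to\alpha,\quad h(\nu_j)\to h_0,\quad\lambda(\nu_j)\to\lambda_0>0,\quad h_0/\lambda_0=V(\alpha).
\end{equation}
Fix $h'<h_0$ and $\lambda'>\lambda_0$. We may assume that $h'<h(\nu_j)$ and $\lambda'>\lambda(\nu_j)$ for all $j$. Apply Proposition \ref{count} to $\nu_j$ and its neighborhood $\{\xi\colon|\xi(\varphi)-\nu_j(\varphi)|<1/j\}$. It provides a family for each $n\geq n_j$, where we may take $n_1<n_2<\cdots$. For $n_j\leq n<n_{j+1}$ let $\mathcal W_n$ be the family obtained from $\nu_j$, and put $q=n_1$. Then there are $\gamma_n\to0$ such that, for each $n\geq q$, on the elements of $\mathcal W_n$ we have
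$$|S_n\varphi-n\alpha|\leq\gamma_nn\quad\text{and}\quad|Df^n|\leq e^{\lambda'n}.$$

Put $T_n=q+(q+1)+\cdots+n$ and
$$\mathcal F_n=\{W_q*W_{q+1}*\cdots*W_n\colon W_i\in\mathcal W_i\},\qquad\Gamma=\bigcap_{n\geq q}\bigcup_{J\in\mathcal F_n}J.$$
The set $\Gamma$ is compact and nonempty. For $x\in\Gamma$, \eqref{concat} gives
$$|S_{T_n}\varphi(x)-T_n\alpha|\leq\sum_{i=q}^n\gamma_ii=o(T_n).$$
Since $T_{n+1}/T_n\to1$ and $\varphi$ is bounded, it follows that $\Gamma\subset K_\varphi(\alpha)$.

We claim that $\dim_H\Gamma\geq h'/\lambda'$. We may assume $h'>0$. The family $\mathcal F_n$ is non-overlapping and has at least $e^{h'T_n}$ elements. Each of them has length at least $e^{-\lambda'T_n}$, by \eqref{mvt}, \eqref{concat} and the Chain Rule. Choose $W_i\in\mathcal W_i$ $(i\geq q)$ independently and uniformly at random, and let $\mu$ be the distribution of the point $\lim_n\min(W_q*\cdots*W_n)\in\Gamma$. An interval $E$ with
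$$e^{-\lambda'T_{n+1}}\leq|E|<e^{-\lambda'T_n}$$
meets at most two elements of $\mathcal F_n$. The random point can lie in $E$ only if $W_q*\cdots*W_n$ is one of these. Hence
$$\mu(E)\leq2e^{-h'T_n}\leq2|E|^{s_n},\quad\text{where }s_n=\frac{h'T_n}{\lambda'T_{n+1}}\to\frac{h'}{\lambda'}.$$
So for each $0<s<h'/\lambda'$ we have $\mu(E)\leq2|E|^s$ for all short intervals $E$. By the Mass Distribution Principle \cite[Chapter 4]{Fal}, this implies $\dim_H\Gamma\geq s$, and the claim follows. Letting $h'\to h_0$ and $\lambda'\to\lambda_0$ we obtain $B_\varphi(\alpha)\geq V(\alpha)$. Together with Sect.3, this gives the formula in Theorem A.

\begin{proof}[Proof of Proposition \ref{count}]
The function $\xi\mapsto\int\log|Df|\,d\xi$ is upper semi-continuous on $\mathcal M$, being the infimum over $L>0$ of the continuous functions $\xi\mapsto\int\max\{\log|Df|,-L\}\,d\xi$. Its value at $\delta_x^n$ is $\frac1n\log|Df^n(x)|$. We may therefore shrink $\mathcal G$ to an open ball about $\nu$, of radius $3r$ say, such that $\delta_x^n\in\mathcal G$ implies $|Df^n(x)|\leq e^{\lambda'n}$.

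Let $m\geq1$. For each $W\in\mathcal P_m$ pick $x_W\in W$ and let $p_W$ be the $\nu$-measure of $W$, where an endpoint shared by two elements is counted only in the one to its right. By invariance, $\nu=\int\delta_x^m\,d\nu(x)$. So Proposition \ref{part}(a) gives
\begin{equation}\label{bary}
d\Bigl(\nu,\sum_{W\in\mathcal P_m}p_W\delta_{x_W}^m\Bigr)\leq\varepsilon_m.
\end{equation}

Next, let $\mathcal Q=\{[1-a,0),[0,1]\}$ and $\mathcal Q_m=\bigvee_{i=0}^{m-1}(f|Y)^{-i}\mathcal Q$. The elements of $\mathcal Q_m$ are connected, because $f$ is monotone on each element of $\mathcal Q$. They contain no $(m-1)$-full interval, so by Lemma \ref{exact} their diameters tend to $0$ uniformly. Thus $\mathcal Q$ is a generator, and $mh(\nu)\leq H_\nu(\mathcal Q_m)$, where $H_\nu$ denotes the entropy of a partition. By Proposition \ref{part}(c), each $W\in\mathcal P_m$ meets at most $2^{\varepsilon_mm}$ elements of $\mathcal Q_m$. Consequently
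$$mh(\nu)\leq H_\nu(\mathcal Q_m)\leq-\sum_{W\in\mathcal P_m}p_W\log p_W+\varepsilon_mm\log2.$$
We can therefore fix $m$ such that $\varepsilon_m<r$ and $-\sum_Wp_W\log p_W>mh'$.

For $n\geq m$ put $k=\lfloor n/m\rfloor$, and choose integers $k_W\geq0$ $(W\in\mathcal P_m)$ with $\sum_Wk_W=k$ and $|k_W-kp_W|\leq1$. Let $\mathcal W_n$ consist of the intervals $W_1*\cdots*W_k$ in which each $W\in\mathcal P_m$ occurs exactly $k_W$ times. They are non-overlapping and $km$-full, hence $n$-full. By Stirling's formula, as $n\to\infty$,
$$\frac1n\log\#\mathcal W_n=\frac1n\log\frac{k!}{\prod_Wk_W!}\longrightarrow-\frac1m\sum_Wp_W\log p_W>h'.$$
Let $x$ be a point of one of these intervals. By \eqref{concat} and Proposition \ref{part}(a), the measure $\delta_x^{km}=\frac1k\sum_{j=0}^{k-1}\delta_{f^{jm}x}^m$ is within $\varepsilon_m$ of $\sum_W(k_W/k)\delta_{x_W}^m$. Also $d(\delta_x^n,\delta_x^{km})\leq2m/n$ and $k_W/k\to p_W$. With \eqref{bary} this gives $d(\delta_x^n,\nu)\leq2\varepsilon_m+o(1)$ as $n\to\infty$, uniformly in $x$. Hence $\delta_x^n\in\mathcal G$ for all large $n$.
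\end{proof}

\subsection{Continuity}

The function $B_\varphi=V$ is upper semi-continuous on $[c_\varphi,d_\varphi]$ by the definition of $V$. For lower semi-continuity, fix $\alpha$ and take $\nu_j$ as in \eqref{seq}. Suppose $\alpha<d_\varphi$, and let $\xi\in\mathcal M_f$ satisfy $\xi(\varphi)=d_\varphi$. For $0<s<1$, the integrals of $\varphi$ against $(1-s)\nu_j+s\xi$ converge to $(1-s)\alpha+sd_\varphi$. Since $h$ and $\lambda$ are affine,
$$V\left((1-s)\alpha+sd_\varphi\right)\geq\frac{(1-s)h_0}{(1-s)\lambda_0+s\log4}.$$
The right-hand side tends to $V(\alpha)$ as $s\to0$, so $V$ is lower semi-continuous from the right at $\alpha$. If $\alpha>c_\varphi$, the same argument with $c_\varphi$ in place of $d_\varphi$ applies from the left. Theorem A is proved. \qed

\section{Large deviations}

Propositions \ref{upper} and \ref{count} were proved from (A4) alone. We deduce Theorem B from them.

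\subsection{Lower bound}

Let $\mathcal G$ be open and $\nu\in\mathcal G\cap\mathcal M_f$. For any real $h'<h(\nu)$ and $\lambda'>\lambda(\nu)$, Proposition \ref{count} and \eqref{mvt} give
$$|\{x\in X\colon\delta_x^n\in\mathcal G\}|\geq e^{(h'-\lambda')n}$$
for all large $n$. (As the left-hand side is at most $2$, this also shows that $\lambda(\nu)\geq h(\nu)$. So $F$ is finite on $\mathcal M_f$ even without (A2).) Hence
$$\varliminf_{n\to\infty}\frac1n\log|\{x\in X\colon\delta_x^n\in\mathcal G\}|\geq\sup_{\mathcal G}F\geq-\inf_{\mathcal G}I,$$
where the last inequality holds because $\mathcal G$ is a neighborhood of each of its points.

\subsection{Upper bound}

Let $\mathcal K$ be closed, and take a real number $c>-\inf_{\mathcal K}I$. By the definition of $I$, each point of $\mathcal K$ is the center of a closed ball $\mathcal C$ on which $F<c$. Let $2r$ be its radius, and let $\mathcal B$ be the concentric open ball of radius $r$.

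Take $n$ so large that $2/n+\varepsilon_n<r$, and let $x\in X$ satisfy $\delta_x^n\in\mathcal B$. One of $\pm x$ lies in some $W\in\mathcal P_n$, and $d(\delta_x^n,\delta_{-x}^n)\leq2/n$ because $f$ is even. Proposition \ref{part}(a) then shows that $W\in\mathcal P_n(\mathcal C)$. Balls are convex, so Proposition \ref{upper} with $t=1$ gives
$$|\{x\in X\colon\delta_x^n\in\mathcal B\}|\leq2\sum_{W\in\mathcal P_n(\mathcal C)}|W|\leq4e^{(c+\varepsilon_n)n}.$$
Finitely many of the balls $\mathcal B$ cover the compact set $\mathcal K$, and therefore
$$\varlimsup_{n\to\infty}\frac1n\log|\{x\in X\colon\delta_x^n\in\mathcal K\}|\leq c.$$
Letting $c$ decrease to $-\inf_{\mathcal K}I$ finishes the proof of Theorem B. \qed

\begin{thebibliography}{99}

\bibitem{Ari} Y. Arima, \emph{Uniform hyperbolic approximation and conditional variational principle of the Birkhoff spectrum for smooth interval maps}, preprint (2026), arXiv:2611.40229.

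\bibitem{Chu} Y. M. Chung, \emph{Birkhoff spectra for one-dimensional maps with some hyperbolicity}, Stoch. Dyn. \textbf{10} (2010), 53--75.

\bibitem{CRT} Y. M. Chung, J. Rivera-Letelier and H. Takahasi, \emph{Large deviation principle in one-dimensional dynamics}, Invent. Math. \textbf{218} (2019), 853--888.

\bibitem{CT} Y. M. Chung and H. Takahasi, \emph{Multifractal formalism for Benedicks-Carleson quadratic maps}, Ergodic Theory Dynam. Systems \textbf{34} (2014), 1116--1141; arXiv:1112.1827.

\bibitem{EKW} A. Eizenberg, Y. Kifer and B. Weiss, \emph{Large deviations for $\mathbb Z^d$-actions}, Comm. Math. Phys. \textbf{164} (1994), 433--454.

\bibitem{Fal} K. Falconer, \emph{Fractal geometry: mathematical foundations and applications}, 2nd ed., Wiley, 2003.

\bibitem{FLW} D.-J. Feng, K.-S. Lau and J. Wu, \emph{Ergodic limits on the conformal repellers}, Adv. Math. \textbf{169} (2002), 58--91.

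\bibitem{JR} T. Jordan and M. Rams, \emph{Birkhoff spectrum for piecewise monotone interval maps}, arXiv:1712.03750.

\bibitem{Kat} A. Katok, \emph{Lyapunov exponents, entropy and periodic orbits for diffeomorphisms}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{51} (1980), 137--173.

\bibitem{MS} M. Misiurewicz and W. Szlenk, \emph{Entropy of piecewise monotone mappings}, Studia Math. \textbf{67} (1980), 45--63.

\bibitem{NS} T. Nowicki and D. Sands, \emph{Non-uniform hyperbolicity and universal bounds for $S$-unimodal maps}, Invent. Math. \textbf{132} (1998), 633--680.

\bibitem{PS} C.-E. Pfister and W. G. Sullivan, \emph{Large deviations estimates for dynamical systems without the specification property. Application to the $\beta$-shifts}, Nonlinearity \textbf{18} (2005), 237--261.

\bibitem{RL} J. Rivera-Letelier, \emph{Asymptotic expansion of smooth interval maps}, Ast\'erisque \textbf{416} (2020), 33--63; arXiv:1204.3071.

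\bibitem{Rue} S. Ruette, \emph{Chaos on the interval}, University Lecture Series 67, Amer. Math. Soc., 2017.

\bibitem{Wal} P. Walters, \emph{An introduction to ergodic theory}, Graduate Texts in Mathematics 79, Springer, 1982.

\end{thebibliography}

\end{document}
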